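```latex
\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\begin{document}
\title{Exact covariances and a sharp anti-correlation bound for the partial
filling factors in competitive RSA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fluctuations in the jammed state of competitive random sequential adsorption
on a line are studied analytically. We obtain the full covariance matrix of the
particle numbers for any finite mixture. For a binary mixture we prove that the
two species are anti-correlated at every size ratio and every flux composition.
More precisely, the regression slope of the small-particle fill factor on the
large-particle fill factor is always below $-\theta_a/(1-\theta_b)$, where
$\theta_a$ and $\theta_b$ are the mean partial coverages. The bound is attained
in the limit of large size ratio. It gives a lower bound on the Fano factor of
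the small particles, while the large particles are shown to be always
sub-Poissonian. At large size ratios we find the small-particle variance up to a
vanishing remainder. We discuss what these results imply for measuring a length,
or an energy, by counting particles.
\end{abstract}
\maketitle

\section{Introduction}

In one-dimensional random sequential adsorption (RSA), particles arrive at
random positions on a segment of length $x$ and stay if they fit. The process
ends in the jamming limit, when no gap can accept another particle. For
particles of unit size this is the car parking problem of R\'enyi \cite{renyi}.
Dvoretzky and Robbins \cite{DR} proved that the mean $r(x)$ and the variance
$V(x)$ of the final particle number obey
\begin{equation}
r(x)=R(x+1)-1+O\big((2e/x)^{x-3/2}\big),\qquad
V(x)=\mu_0(x+1)+O\big((4e/x)^{x-4}\big). \label{DR}
\end{equation}
Here $R=0.74759\ldots$ and $\mu_0=0.03815\ldots$ are the R\'enyi and
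Mackenzie \cite{mack} constants.

For mixtures, the mean values are well understood. Two-size problems were
treated in Refs.~\cite{bartelt,anan,hassan}, and a recursion for general size
distributions was given in Ref.~\cite{mao}. Fan and Mani \cite{FM} found the
mean partial coverages for any finite mixture. Work on fluctuations includes
Ney's study of random lengths with a different landing rule \cite{ney}, Gaussian
limits for a single shape in any dimension \cite{SPY}, and recent results on the
variance of the total particle number for trapeziums \cite{KS} and charged
segments \cite{PM}.

The work closest to ours is that of Subashiev and Luryi \cite{SL}, who
considered the partial numbers in a mixture of two sizes $a<b$. They derived
recursions for the second moments and solved them exactly for the variance of
the larger particles. For the variance of the smaller particles they used Monte
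Carlo simulations and an approximation for $b/a\gg1$. Their central finding, the
anti-correlation of the two species, rested on simulations and on the case of
equal sizes. To our knowledge, neither the missing covariances nor a proof of
the anti-correlation has been given since.

The present study supplies both. Let $N_i(x)$ be the final number of particles
of sort $i$ and size $l_i$, and define
\[
\alpha_i=\lim_{x\to\infty}\frac{\E N_i}{x},\qquad
C_{ij}=\lim_{x\to\infty}\frac{\Cov(N_i,N_j)}{x},\qquad
\theta_i=l_i\alpha_i,\qquad \Phi_i=\frac{C_{ii}}{\alpha_i}.
\]
Thus $\theta_i$ is a partial fill factor and $\Phi_i$ is a Fano factor. We find
all $C_{ij}$ for any finite mixture. Our main result is that, for every binary
mixture with both species present in the flux,
\begin{equation}
C_{ab}<-\frac{\alpha_a}{1-\theta_b}\,C_{bb}<0 . \label{main}
\end{equation}
The first relation would be an equality if the small particles always covered a
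fixed fraction of the space left by the large ones. The true anti-correlation is
therefore stronger than this excluded-length estimate. We also prove that
\begin{equation}
\Phi_b<1,\qquad
\Phi_a>\frac ba\,\frac{\theta_a\theta_b}{(1-\theta_b)^2}\,\Phi_b . \label{fano}
\end{equation}
The bounds on $C_{ab}$ and $\Phi_a$ are sharp: in each, the ratio of the two
sides tends to unity as $b/a\to\infty$ at fixed composition.

Section II derives the exact covariances. In Sect.~III we prove
Eqs.~(\ref{main},\ref{fano}) and treat large size ratios. Section IV applies the
results to counting measurements, and Sect.~V gives the conclusions. The
elementary estimates needed in Sect.~III are proved in the Appendices. No
simulations are used.

\section{Covariances of the partial contributions for the multi-size RSA problem}

Consider finitely many sorts of particles, with sizes $l_k$, not all equal, and
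flux fractions $p_k>0$. The largest size is taken as the unit of length, $b=1$,
and the smallest is $a>0$. For a binary mixture we write $p_a=q$ and
$p_b=p=1-q$. With $z_+=\max(z,0)$, let
\[
\ell=\sum_kp_kl_k,\qquad \epsilon=1-\ell>0,\qquad
\lambda(x)=\sum_kp_k(x-l_k)_+,\qquad \phi(x)=\sum_kp_k(l_k-x)_+ .
\]
Then $\lambda(x)=x-\ell+\phi(x)$, and $\phi(x)=0$ for $x\ge1$.

The first particle adsorbed on a length $x>a$ is of sort $k$ and has its left
end at $y\in(0,x-l_k)$ with probability density $p_k/\lambda(x)$. The two
remaining gaps, $y$ and $x-l_k-y$, then fill independently. As in
Refs.~\cite{mao,SL}, averaging over this first step gives equations of the form
\begin{equation}
\lambda(x)u(x)=\tau(x)+2\sum_kp_k\int_0^{(x-l_k)_+}u(y)\,dy . \label{rec}
\end{equation}
We call $\tau$ the source of $u$. The mean $n_i=\E N_i$ has the source
$p_i(x-l_i)_+$. The functions $u=x$ and $u=1$ have the sources
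$\sum_kp_kl_k(x-l_k)_+$ and $-\lambda(x)$, respectively. Given $u$ on $[0,1)$
and $\tau$ on $[1,\infty)$, Eq.~(\ref{rec}) determines $u$ uniquely in steps of
length $a$.

We first find the slope at large $x$ of a general solution. Define
\begin{equation}
\psi(t)=\sum_kp_ke^{-l_kt},\qquad \sigma(t)=\frac{1-\psi(t)}{t},\qquad
v(t)=\exp\Big[-\epsilon t-2\int_0^t\sigma(s)\,ds\Big], \label{v}
\end{equation}
and put $w=e^tv$ and $W=t^2w$. Since $0<\sigma\le\ell$, we have
$\epsilon\le-v'/v\le2$, and hence $e^{-2t}\le v\le e^{-\epsilon t}$. Also,
$W'/W=\ell+2\psi/t$. For $x\ge1$ and $y\ge0$, let
\begin{equation}
g(x)=\int_0^\infty We^{-xt}dt,\qquad G(x)=\int_x^\infty g(z)\,dz,\qquad
\rho(y)=2\sum_kp_k\,G\big(\max(1,y+l_k)\big). \label{g}
\end{equation}
At large $x$ one has $g\sim2/x^3$ and $G\sim1/x^2$. Integration by parts in $t$
gives $\lambda(x)g(x)=\rho(x)$ for $x\ge1$, which is the equation adjoint to
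Eq.~(\ref{rec}). The function $We^{-xt}$ is the familiar gap density of the
kinetic approach \cite{bartelt,hassan}, and pairing with an adjoint solution is
a device of de Bruijn \cite{dB}.

Multiply Eq.~(\ref{rec}) by $g$, integrate over $(1,X)$, and interchange the
integrations. The result is
\begin{equation}
G(X)\big[\lambda(X)u(X)-\tau(X)\big]
+2\sum_kp_k\int_{X-l_k}^Xu(y)G(y+l_k)\,dy
=\int_0^1\rho u\,dy+\int_1^Xg\tau\,dx . \label{pair}
\end{equation}
Suppose that $u$ is bounded on $[0,1)$ and that $\tau/x$ is bounded on
$[1,\infty)$. If these data are nonnegative, both terms on the left are
nonnegative, while the right side is bounded. The first term then gives
$u(X)=O(X)$, so the second term is $O(1/X)$. Therefore
\begin{equation}
\lim_{x\to\infty}\frac{u(x)}x=\int_0^1\rho(y)u(y)\,dy+\int_1^\infty g(x)\tau(x)\,dx .
\label{slope}
\end{equation}
By linearity, Eq.~(\ref{slope}) holds for data of either sign. In particular,
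\begin{equation}
\alpha_i=p_i\int_0^\infty[1+(1-l_i)t]\,v(t)\,dt+\int_0^1\rho\,n_i\,dy>0 ,
\label{alpha}
\end{equation}
which is another form of the known mean densities \cite{SL,FM}.

For the second moments it is convenient to center the particle numbers:
\[
\tilde N_i(x)=N_i(x)-\alpha_i(x+\ell)+p_i,\qquad h_i=\E\tilde N_i,\qquad
\eta_{ik}=\delta_{ik}-p_i-\alpha_i(l_k-\ell).
\]
If the first particle is of sort $k$, then $\tilde N_i(x)$ equals $\eta_{ik}$
plus the values of $\tilde N_i$ in the two gaps. Note that
$\sum_kp_k\eta_{ik}=0$. The source of $h_i$, which is
$\sum_kp_k\eta_{ik}(x-l_k)_+$, is therefore a constant $\tau_0$ for $x\ge1$.
Since $h_i$ has zero slope, the right side of Eq.~(\ref{pair}) for $u=h_i$ equals
$-\tau_0G(X)$. This cancels the same term on the left. As $G$ decreases, we get
\begin{equation}
|h_i(X)|\le\frac2{\lambda(X)}\int_{X-1}^X|h_i(y)|\,dy,\qquad X\ge1 . \label{decay}
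\end{equation}
Thus $h_i$ is bounded and decays faster than any exponential.

Let a hat denote the Laplace transform. Equation (\ref{rec}) transforms into
\begin{equation}
(W\hat u)'=W\big(\widehat{\phi u}-\hat\tau\big). \label{lap}
\end{equation}
Put $H_i(t)=t\hat h_i(t)$ and $\zeta_i(t)=\sum_kp_k\eta_{ik}e^{-l_kt}$.
Integrating Eq.~(\ref{lap}) from $t=0$, where $W\hat h_i$ vanishes, we find
\begin{equation}
H_i(t)=\frac1{t\,w(t)}\int_0^tw(s)
\Big[s^2\int_0^1e^{-sy}\phi(y)h_i(y)\,dy-\zeta_i(s)\Big]ds . \label{H}
\end{equation}
By the independence of the two gaps, $u_{ij}=\E\tilde N_i\tilde N_j$ satisfies
Eq.~(\ref{rec}) with the source
\begin{equation}
\tau_{ij}(x)=\sum_kp_k\int_0^{(x-l_k)_+}
\big[\eta_{ik}\eta_{jk}+2\eta_{ik}h_j(y)+2\eta_{jk}h_i(y)
+2h_i(y)h_j(x-l_k-y)\big]dy .
\end{equation}
This source is $O(x)$, and $u_{ij}-\Cov(N_i,N_j)=h_ih_j\to0$. Hence $C_{ij}$
exists and is given by Eq.~(\ref{slope}). Inserting the definition of $g$, we
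obtain
\begin{align}
C_{ij}=\int_0^1\rho\,u_{ij}\,dy+\int_0^\infty w(t)\Big\{
&\sum_kp_ke^{-l_kt}\big[\eta_{ik}\eta_{jk}+2\eta_{ik}H_j+2\eta_{jk}H_i+2H_iH_j\big]
\nonumber\\
&-t^2\int_0^1e^{-tx}\tau_{ij}(x)\,dx\Big\}\,dt . \label{cov}
\end{align}
The expression in braces equals $t^2\int_1^\infty e^{-tx}\tau_{ij}\,dx$, so the
outer integral converges absolutely.

Equation (\ref{cov}) is the exact covariance matrix. Its only inputs are the
first two moments on lengths shorter than the largest particle, which require
finitely many steps of Eq.~(\ref{rec}). In a binary mixture only small particles
fit on these lengths, so that
\begin{equation}
n_a(y)=r(y/a),\qquad \Var N_a(y)=V(y/a),\qquad N_b(y)=0,\qquad y<1 . \label{init}
\end{equation}
Equations (\ref{cov},\ref{init}) give the small-particle variance and the
covariance for every $b/a$.

The sign of $C_{ab}$ is not evident from Eq.~(\ref{cov}), so we derive a second
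representation. From here on the mixture is binary, and $\epsilon=q(1-a)$.
Since $\phi n_b=0$, integration of Eq.~(\ref{lap}) from $t=\infty$ gives, as in
Ref.~\cite{SL},
\begin{equation}
B(t)\equiv t\hat n_b(t)=\frac{pe^{-t}}t\,M(t),\qquad
M(t)=\frac1{v(t)}\int_t^\infty v(s)\,ds,\qquad \alpha_b=pM(0). \label{B}
\end{equation}
Note that $M\le1/\epsilon$. Introduce
\begin{equation}
J(t)=2\int_t^\infty\big[pe^{-s}+\psi(s)B(s)\big]\frac{ds}s,\qquad K=2B-J .
\label{J}
\end{equation}
From $B'=-B[\ell+(2\psi-1)/t]-pe^{-t}/t$ we get $K'=-2B(\ell-\sigma)$. Hence
\begin{equation}
K(t)=2p\int_t^\infty e^{-s}M(s)\,\frac{\ell-\sigma(s)}s\,ds \label{K}
\end{equation}
is positive and bounded. We shall need two further positive quantities,
\begin{equation}
I=\int_0^\infty we^{-at}K\,dt,\qquad
\Omega(y)=\phi(y)\int_0^\infty WJe^{-yt}dt\quad(0\le y<1). \label{IOm}
\end{equation}
Using $\hat\phi=(\ell-\sigma)/t$, one checks by differentiation that
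$(twK)'=w\psi K-WJ\hat\phi$. Since $twK$ vanishes at $0$ and $\infty$,
\begin{equation}
\int_0^1\Omega\,dy=\int_0^\infty w\psi K\,dt=qI+p\int_0^\infty vK\,dt .
\label{sum}
\end{equation}

Now consider $u=\E\tilde N_iN_b=\Cov(N_i,N_b)+h_in_b$. It vanishes for $x<1$
and has the slope $C_{ib}$. Its source,
\[
\tau(x)=\sum_kp_k\int_0^{(x-l_k)_+}\big[\eta_{ik}\delta_{kb}+2\eta_{ik}n_b(y)
+2\delta_{kb}h_i(y)+2h_i(y)n_b(x-l_k-y)\big]dy ,
\]
also vanishes for $x<1$. It is $O(x)$, because $\sum_kp_k\eta_{ik}=0$ and $h_i$
is integrable. Equation (\ref{slope}) gives
\[
C_{ib}=\int_0^\infty W\hat\tau\,dt
=\eta_{ib}\alpha_b+2\int_0^\infty w\zeta_iB\,dt-\int_0^\infty W\hat h_iJ'\,dt .
\]
We integrate the last term by parts and use Eq.~(\ref{lap}). There are no
boundary terms, since $W\hat h_iJ$ is $O(t)$ at small $t$ and
$O(t^2e^{-\epsilon t})$ at large $t$. Thus
\[
C_{ib}=\eta_{ib}\alpha_b+\int_0^\infty w\zeta_iK\,dt+\int_0^1\Omega h_i\,dy .
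\]
For two species, $\zeta_i=\eta_{ib}(\psi-e^{-at})$. With Eq.~(\ref{sum}) this
yields
\begin{equation}
C_{ib}=\eta_{ib}(\alpha_b-I)+\int_0^1\Omega(y)\,[h_i(y)+\eta_{ib}]\,dy ,
\label{Cib}
\end{equation}
or, explicitly,
\begin{subequations}\label{both}
\begin{align}
C_{ab}&=-(q+\epsilon\alpha_a)(\alpha_b-I)
+\int_0^1\Omega(y)\,[r(y/a)-\alpha_a(1+y)]\,dy, \label{Cab}\\
C_{bb}&=(q-\epsilon\alpha_b)(\alpha_b-I)
+\int_0^1\Omega(y)\,[1-\alpha_b(1+y)]\,dy . \label{Cbb}
\end{align}
\end{subequations}

\section{Analysis of the results: anti-correlation and large size ratios}

We begin by showing that $C_{bb}>0$. For any linear combination $Z$ of the
particle numbers, the law of total variance shows that $\Var Z(x)$ satisfies
Eq.~(\ref{rec}) with the source
\begin{equation}
\tau(x)=\lambda(x)\,\Var\big(\E[Z(x)\mid\text{first particle}]\big)\ge0 .
\label{total}
\end{equation}
Take $Z=N_b$ and $1<x<1+\epsilon/4$. At most one large particle fits, so
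Eq.~(\ref{rec}) gives $n_b(x)\le2(x-1)/\epsilon\le1/2$. The conditional mean
equals $1$ when the first particle is large, whence $\tau\ge p(x-1)/4$. Since
$g(x)\ge g(2)\ge2/27$, Eq.~(\ref{slope}) gives
\begin{equation}
C_{bb}\ge p\epsilon^2/1728>0 . \label{pos}
\end{equation}

Next we prove Eq.~(\ref{main}). Put
\[
\gamma=\frac{\alpha_a}{1-\alpha_b},\qquad f(y)=r(y/a),\qquad
F(y)=\int_0^yf(z)\,dz .
\]
The total coverage $a\alpha_a+\alpha_b$ cannot exceed unity, so
$0<a\gamma\le1$. Equations (\ref{both}) combine into
\begin{equation}
C_{ab}+\gamma C_{bb}=q(1-a\gamma)(I-\alpha_b)
+\int_0^1\Omega(y)\,[f(y)-\gamma y]\,dy . \label{key}
\end{equation}
We shall show that the integral is negative, and that it outweighs the first
term whenever that term is positive. Let
\[
\rho_0(y)=2G(1+y),\qquad Y=\int_0^1y\,\Omega\,dy,\qquad
A=\int_{1+a}^\infty(x-a)g\,dx=\int_0^\infty(1+t)ve^{-at}dt .
\]
The argument uses three facts, which are proved in the Appendices.

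(i) The ratio $\Omega/\rho_0$ is nonincreasing on $(0,1)$.

(ii) For all $y>0$ one has $2F(y)\le yf(y)$. In particular, $F/y^2$ is
nondecreasing.

(iii) For all $0<a<1$ and $0<q<1$,
\begin{equation}
(I-\alpha_b)_+<\frac{AY}{1-\alpha_b},\qquad \int_0^\infty vK\,dt<\alpha_b .
\label{iii}
\end{equation}

Define $\gamma_0$ by $\int_0^1\rho_0\,(f-\gamma_0y)\,dy=0$. Since $f\le y/a$,
with $f=0$ on $(0,a)$ and $f>0$ beyond, we have $0<a\gamma_0<1$. Let
\[
P(y)=F(y)-\frac{\gamma_0y^2}2,\qquad
S(y)=\int_0^y\rho_0\,dP=\rho_0(y)P(y)-\int_0^yP\rho_0'\,dz .
\]
The function $P$ is negative near the origin. Since $\rho_0'<0$, the function
$S$ is negative up to the first positive zero $y_0$ of $P$. But $S(1)=0$, so
this zero exists and $y_0\le1$. By (ii),
\begin{equation}
\frac{f(y)}y\ge\frac{2F(y)}{y^2}\ge\gamma_0\qquad\text{for all }y\ge y_0 .
\label{beyond}
\end{equation}
Thus $S$ is nondecreasing on $[y_0,1]$, and $S\le0$ on the whole of $[0,1]$.
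By (i), $\int_0^1\Omega\,dP=-\int_0^1S\,d(\Omega/\rho_0)\le0$, that is,
\begin{equation}
\int_0^1\Omega\,(f-\gamma y)\,dy\le-(\gamma-\gamma_0)Y . \label{gain}
\end{equation}

To bound $\gamma-\gamma_0$, apply Eq.~(\ref{slope}) to
$u=n_a+\gamma_0n_b-\gamma_0x$. This function has the slope
$(\gamma-\gamma_0)(1-\alpha_b)$ and the source $q(1-a\gamma_0)(x-a)_+$, and it
equals $f-\gamma_0y$ on $(0,1)$. In $\rho=p\rho_0+2qG(\max(1,y+a))$, the first
term contributes zero by the choice of $\gamma_0$. Interchanging the
integrations in the second term, we find
\begin{equation}
(\gamma-\gamma_0)(1-\alpha_b)=q\int_1^\infty g(x)
\Big[(1-a\gamma_0)(x-a)+2P\big(\min(x-a,1)\big)\Big]dx .
\end{equation}
For $1<x<1+a$ we use the single-size recursion $f(x)=1+2F(x-a)/(x-a)$. It turns
the bracket into $(x-a)[f(x)-\gamma_0x]$, which is nonnegative by
Eq.~(\ref{beyond}). For $x>1+a$ the bracket is at least $(1-a\gamma_0)(x-a)$,
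because $P(1)\ge0$. Hence
\begin{equation}
\gamma-\gamma_0\ge\frac{q(1-a\gamma_0)A}{1-\alpha_b}>0 . \label{gap}
\end{equation}
In particular, $0\le1-a\gamma<1-a\gamma_0$. Equations
(\ref{key},\ref{gain},\ref{gap}) and fact (iii) now give
\[
C_{ab}+\gamma C_{bb}\le q(1-a\gamma_0)
\Big[(I-\alpha_b)_+-\frac{AY}{1-\alpha_b}\Big]<0 .
\]
Together with Eq.~(\ref{pos}), this proves Eq.~(\ref{main}).

We turn to the Fano factors. The Cauchy--Schwarz inequality and
Eq.~(\ref{main}) give $C_{aa}\ge C_{ab}^2/C_{bb}>\gamma^2C_{bb}$, which is the
second inequality in Eq.~(\ref{fano}). For the first one, we use
Eq.~(\ref{sum}) to rewrite Eq.~(\ref{Cbb}) as
\[
C_{bb}=q\alpha_b+p\int_0^\infty vK\,dt-\alpha_b\Lambda,\qquad
\Lambda=\epsilon(\alpha_b-I)+\int_0^1(1+y)\,\Omega\,dy .
\]
Clearly $\Lambda>0$ if $I\le\alpha_b$. If $I>\alpha_b$, the same conclusion
follows from the identity $(1-\alpha_b)\Lambda=C_{bb}+Y+qa(I-\alpha_b)$, another
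form of Eq.~(\ref{Cbb}). The second inequality in Eq.~(\ref{iii}) then gives
$C_{bb}<\alpha_b$, i.e., $\Phi_b<1$.

Finally, let $a\to0$ at fixed $q$. For $a\le1/2$ we have $\epsilon\ge q/2$ and
$v\le e^{-qt/2}$. Consequently $I$ and $\int_1^\infty xg\,dx$ are bounded, and
$\rho$ and $\Omega$ are bounded and Lipschitz, uniformly in $a$ [see
Eqs.~(\ref{Om},\ref{Kb})]. All error terms below may depend on $q$.

Put $h_0(z)=r(z)-R(z+1)+1$. It satisfies $zh_0(z+1)=2\int_0^zh_0$, so
Eq.~(\ref{DR}) implies $\int_0^\infty h_0=0$. Therefore, for any bounded
Lipschitz function $L$,
\begin{equation}
\int_0^1L(y)\,h_0(y/a)\,dy
=aL(0)\int_0^{1/a}h_0\,dz+O(a^2)=O(a^2). \label{lip}
\end{equation}
Consider the weighted count
\begin{equation}
Z=N_a+\kappa N_b,\qquad \kappa=\frac Ra+1-R . \label{Z}
\end{equation}
The function $\E Z-Rx/a+1-R$ has zero source and equals $h_0(y/a)$ on $(0,1)$.
By Eqs.~(\ref{slope},\ref{lip}), its slope is
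\begin{equation}
\Delta\equiv\alpha_a+\kappa\alpha_b-R/a=O(a^2). \label{Delta}
\end{equation}
The centered quantities for $Z$ are $h=h_a+\kappa h_b$ and
$\eta_k=\eta_{ak}+\kappa\eta_{bk}=-\Delta(l_k-\ell)$. On $(0,1)$ we have
$h(y)=h_0(y/a)-\Delta(y+\ell)$. Equations (\ref{Cib},\ref{lip}) then give
\begin{equation}
C_{ab}=-\kappa\,C_{bb}+O(a^2). \label{asyab}
\end{equation}

The integrals of $|h|$ and of $h^2$ over $(0,1)$ are $O(a)$. Equation
(\ref{decay}) holds for $h$ by the same derivation. With Gronwall's inequality it
gives $h=O(a)$ on $[1,4]$. This bound extends to all $x\ge4$, where
$2/\lambda\le2/3$. The source (\ref{total}) of $\Var Z$ is therefore at most
\[
\sum_kp_k\int_0^{x-l_k}[\eta_k+h(y)+h(x-l_k-y)]^2dy
\le3x\Delta^2+6\int_0^xh^2dy=O(a+a^2x),
\]
and it contributes $O(a)$ to Eq.~(\ref{slope}). The remaining contribution is
\[
\int_0^1\rho\,V(y/a)\,dy=\frac{\mu_0}a\int_0^1(y+a)\rho\,dy+O(a).
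\]
The last integral equals $1-(1-a)\alpha_b$, as is seen by applying
Eq.~(\ref{slope}) to $u=x+a-(1-a)n_b$, whose source is zero. Thus the specific
variance of $Z$ is
\begin{equation}
C_{ZZ}=\frac{\mu_0}a\,[1-(1-a)\theta_b]+O(a). \label{CZ}
\end{equation}
Since $N_a=Z-\kappa N_b$, Eqs.~(\ref{asyab},\ref{CZ}) yield
\begin{equation}
C_{aa}=\Big(\frac Ra+1-R\Big)^2C_{bb}
+\mu_0\Big(\frac{1-\theta_b}a+\theta_b\Big)+O(a). \label{asyaa}
\end{equation}
Here $C_{bb}$ and $\theta_b$ are the exact values at the given $a$. The leading
term, $R^2C_{bb}/a^2$, has the form proposed in Ref.~\cite{SL}. Equation
(\ref{asyaa}) proves that approximation and supplies all corrections that do not
vanish with $a$.

By Eq.~(\ref{pos}), $C_{bb}$ stays away from zero as $a\to0$. So does
$1-\theta_b$, because $\int_0^1(y+a)\rho\,dy\ge G(2)\ge1/9$. Equation
(\ref{Delta}) then gives $\gamma=R/a+O(1)$. Hence both $-C_{ab}/(\gamma C_{bb})$
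and $C_{aa}/(\gamma^2C_{bb})$ equal $1+O(a)$, which is the sharpness stated in
the Introduction. Moreover, the correlation coefficient tends to $-1$ at the rate
\begin{equation}
1-\frac{C_{ab}^2}{C_{aa}C_{bb}}=\frac{\mu_0(1-\theta_b)}{R^2C_{bb}}\,a+O(a^2).
\end{equation}

The anti-correlation does not extend to every pair of species in a larger
mixture. If the small particles are given one of two colors with equal
probability, the specific covariance of the two colors is $(C_{aa}-\alpha_a)/4$.
By Eq.~(\ref{asyaa}), this is positive for small $a$.

\section{Some consequences for counting measurements}

In Ref.~\cite{SL}, binary RSA serves as a model of energy branching in a
semiconductor detector with two ionization channels. The length $x$ represents
the deposited energy, which is inferred from a count of particles. If a weighted
count has the specific mean $\alpha$ and the specific variance $C$, the
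resulting estimate of $x$ has a variance asymptotic to $xC/\alpha^2$. Two
conclusions follow within this model.

First, the cancellation between the channels is present for all parameters,
including the range $b/a<2$ relevant to detectors. By Eq.~(\ref{main}), the
specific variance of the total number is less than $C_{aa}+(1-2\gamma)C_{bb}$.
The count $N_b+cN_a$ has both a larger mean and a smaller specific variance than
$N_b$ whenever $0<c\le2\gamma C_{bb}/C_{aa}$.

Second, at large size ratios the choice of weights changes the order of the
error. For the total number, $C/\alpha^2=C_{bb}/(1-\theta_b)^2+O(a)$. The total
filled length is $aZ+(1-R)(1-a)N_b$, and its specific variance is
\[
(1-R)^2(1-a)^2C_{bb}+\mu_0a\,[1-(1-a)\theta_b]+O(a^3).
\]
In neither case does the error vanish with $a$. For the count (\ref{Z}),
however, Eqs.~(\ref{Delta},\ref{CZ}) give
$C/\alpha^2=\mu_0a(1-\theta_b)/R^2+O(a^2)$. To leading order this is smaller, by
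the factor $1-\theta_b$, than the value for a flux of small particles alone.

\section{Conclusions}

We have obtained the exact covariance matrix (\ref{cov}) of the jammed particle
numbers in competitive RSA on a line, for any finite mixture. For two sizes it
completes the solution of Ref.~\cite{SL} by providing the small-particle
variance and the covariance.

The anti-correlation of the two species holds for every size ratio and every
composition, and it always exceeds the excluded-length estimate,
Eq.~(\ref{main}). The large particles are always sub-Poissonian, whereas the
Fano factor of the small ones grows linearly with $b/a$. At large $b/a$ the bound
(\ref{main}) is attained and the anti-correlation becomes complete. A suitably
weighted count is then free of the fluctuations caused by the large particles.

\appendix
\section{Estimates of the kernels}

Here we prove facts (i) and (iii). Let $\sigma_1(t)=(1-e^{-t})/t$. Convexity
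gives $e^{-\ell t}\le\psi\le\epsilon+\ell e^{-t}$. With the inequality
$e^{-z}\ge(2-z)/(2+z)$ for $z\ge0$, this implies
\begin{equation}
\frac{2-\ell t}{2+\ell t}\le\psi\le\epsilon+\ell\sigma_1,\qquad
\ell\sigma_1\le\sigma\le\frac{2\ell}{2+\ell t}. \label{sig}
\end{equation}
We first show that
\begin{equation}
\frac23\,\frac{2+\ell t}{2+\epsilon\ell t}\le M(t)\le
M_+(t)\equiv\frac1{\epsilon+\ell\sigma_1(t)} . \label{Mb}
\end{equation}
For the upper bound, use $\sigma\ge\ell\sigma_1$ and
$\epsilon+\ell\sigma_1\ge\sigma_1$:
\[
-\frac{(vM_+)'}v\ge M_+(\epsilon+2\ell\sigma_1)+\ell\sigma_1'M_+^2
\ge1+\ell M_+^2(\sigma_1^2+\sigma_1')\ge1 .
\]
The last step holds because $\sigma_1^2+\sigma_1'=e^{-t}(e^{-t}-1+t)/t^2\ge0$.
Integration over $(t,\infty)$ gives $M\le M_+$.

For the lower bound, fix $t$ and put $c=\ell/(2+\ell t)$. By Eq.~(\ref{sig}),
\begin{equation}
v(t+s)\ge v(t)\,e^{-\epsilon s}(1+cs)^{-4}. \label{vb}
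\end{equation}
Thus $M\ge T_4$, where $T_m=\int_0^\infty e^{-\epsilon s}(1+cs)^{-m}ds$.
Integration by parts gives $\epsilon T_3+3cT_4=1$. The ratio $T_3/T_4$ is the
mean of $1+cs$ with the weight $e^{-\epsilon s}(1+cs)^{-4}$. Removing the
decreasing factor $e^{-\epsilon s}$ can only raise this mean, so
$T_3/T_4\le3/2$. Hence $T_4\ge2/[3(\epsilon+2c)]$, which is the lower bound in
Eq.~(\ref{Mb}).

Since $2(2-\ell t)-(2-t)(2+\epsilon\ell t)=2\epsilon^2t+\epsilon\ell t^2\ge0$,
Eqs.~(\ref{sig},\ref{Mb}) give
\begin{equation}
\frac{2-t}3\le\psi(t)M(t)\le1,\qquad \alpha_b\ge\frac{2p}3 . \label{psiM}
\end{equation}
Write $J=2p\chi(t)e^{-t}/t$. By Eqs.~(\ref{B},\ref{J}),
\[
\chi(t)=te^t\int_t^\infty\frac{s+\psi(s)M(s)}{1+s}\;\frac{(1+s)e^{-s}}{s^2}\,ds .
\]
The second fraction integrates to $e^{-t}/t$, so $\chi$ is an average of the
first fraction over $s>t$. Equation (\ref{psiM}) and the positivity of $\psi M$
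therefore give
\begin{equation}
\frac23\le\chi\le1,\qquad \chi\ge\frac t{1+t}. \label{chi}
\end{equation}
In terms of $\chi$,
\begin{equation}
\Omega(y)=2p\,\phi(y)\int_0^\infty tv\chi e^{-yt}dt,\qquad
\rho_0(y)=2\int_0^\infty tve^{-yt}dt . \label{Om}
\end{equation}
Thus $\Omega/\rho_0=p\phi\langle\chi\rangle$, where the brackets denote the
average over $t$ with the weight $tve^{-yt}$. By Eq.~(\ref{chi}),
\[
\frac{d\langle\chi\rangle}{dy}
=\langle t(1-\chi)\rangle-\langle t\rangle\langle1-\chi\rangle
\le\langle t(1-\chi)\rangle\le\langle\chi\rangle ,
\]
so $e^{-y}\langle\chi\rangle$ is nonincreasing. The function $e^y\phi(y)$ is
nonincreasing as well, since this is true of $e^y(l-y)_+$ for each $l\le1$.
Their product is nonincreasing, which proves (i).

To prove (iii), introduce
\[
\nu(t)=t\int_0^1y(1-y)e^{-ty}dy=\int_0^1(1-2y)e^{-ty}dy
=\frac{2(1-\sigma_1)}t-\sigma_1 .
\]
It obeys
\begin{equation}
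\nu<\frac15,\qquad \frac t6\,e^{-t/2}\le\nu\le\frac t6\,\sigma_1 . \label{nu}
\end{equation}
The first bound follows from $tye^{-ty}\le1/e$, and the second from Jensen's
inequality. For the third, symmetrize about $y=1/2$ and apply Chebyshev's
integral inequality: $y(1-y)$ decreases with $|y-1/2|$, while $\cosh[t(y-1/2)]$
increases.

Since $5\ell\nu<1$, we have $\ell\nu-\epsilon\le\ell\nu(1-5\epsilon)$. Equations
(\ref{sig},\ref{Mb},\ref{nu}) then give
\[
2M\,\frac{\ell-\sigma}t\le\frac{\ell(\sigma_1+\nu)}{\epsilon+\ell\sigma_1}
=1+\frac{\ell\nu-\epsilon}{\epsilon+\ell\sigma_1}\le1+(1-5\epsilon)_+\frac t6 ,
\]
and by Eq.~(\ref{K}),
\begin{equation}
K(t)\le pe^{-t}\Big[1+(1-5\epsilon)_+\frac{1+t}6\Big]. \label{Kb}
\end{equation}

For $0<z\le1$, the function $v_z=ve^{-zt}$ satisfies $-v_z'\le3v_z$. Hence
$\int v_z\,dt=-\int tv_z'\,dt\le3\int tv_z\,dt$, with all integrals over
$(0,\infty)$, and
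\begin{equation}
\int_0^\infty(v-v_z)\,dt\ge z\int_0^\infty tv_z\,dt
\ge\frac z4\int_0^\infty(1+t)v_z\,dt . \label{vz}
\end{equation}
Recall that $\alpha_b=p\int_0^\infty v\,dt$. Equations (\ref{Kb},\ref{vz}) with
$z=1$ give
\[
\int_0^\infty vK\,dt-\alpha_b\le
p\Big(\frac16-\frac14\Big)\int_0^\infty(1+t)v_1\,dt<0 ,
\]
which is the second inequality in Eq.~(\ref{iii}). With $z=a$ they give
\[
I-\alpha_b\le\frac{pA}6\big[(1-5\epsilon)_+-a\big].
\]
If $I\le\alpha_b$, the first inequality in Eq.~(\ref{iii}) is trivial. Otherwise
$1-5\epsilon-a=(1-a)(1-5q)$ is positive, so that
\begin{equation}
q<\frac15,\qquad I-\alpha_b\le\frac{pA}6\,(1-5q). \label{Ib}
\end{equation}

It remains to bound $Y$ from below in this case. From $\phi\ge p(1-y)$ and
Eqs.~(\ref{chi},\ref{Om}) we get $Y\ge\frac43p^2\int_0^\infty v\nu\,dt$. Equation
(\ref{vb}) at the origin, with $\epsilon\le q$, gives
$v(t)\ge e^{-qt}(1+t/2)^{-4}$. Using Eq.~(\ref{nu}) and $e^{-qt}\ge1-qt$, and
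substituting $t=2s$, we obtain
\[
\int_0^\infty v\nu\,dt\ge\frac23\int_0^\infty\frac{(s-2qs^2)e^{-s}}{(1+s)^4}\,ds
=\frac23\big[(d_3-d_4)-2q(d_2-2d_3+d_4)\big],
\]
where $d_m=\int_0^\infty e^{-s}(1+s)^{-m}ds$. These integrals satisfy
$d_m=1-md_{m+1}$, and $d_1=0.59634\ldots$ is the Euler--Gompertz constant. Hence
\[
d_3-d_4=\frac{2d_1-1}3>\frac1{16},\qquad
d_2-2d_3+d_4=\frac{8-13d_1}6<\frac1{16},
\]
and so $Y>p^2(1-2q)/18$. By Eq.~(\ref{psiM}), $1-\alpha_b\le(1+2q)/3$. Therefore
\[
\frac{AY}{1-\alpha_b}>\frac{pA}6\,\frac{(1-q)(1-2q)}{1+2q}\ge\frac{pA}6\,(1-5q),
\]
where the last step uses $(1-q)(1-2q)-(1-5q)(1+2q)=14q^2$. Comparison with
Eq.~(\ref{Ib}) completes the proof of (iii).

\section{An inequality for the single-size problem}

Fact (ii) states that $D(z)=zr(z)-2\int_0^zr\,ds$ is nonnegative. The function
$r$ vanishes on $[0,1)$ and satisfies R\'enyi's recursion
\begin{equation}
r(z+1)=1+\frac2z\int_0^zr(s)\,ds . \label{ren}
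\end{equation}
Thus $r=1$ on $[1,2]$ and $r=3-2/(z-1)$ on $[2,3]$. It follows that $D=0$ on
$[0,1)$ and $D=2-z$ on $[1,2]$. On $[2,3]$,
\[
D(z)=8-3z-\frac2{z-1}+4\ln(z-1).
\]
This function is concave, with $D(2)=0$ and $D(3)=4\ln2-2>0$. Hence $D\ge0$ for
$z\le3$.

By Eq.~(\ref{ren}), $D(z)=z[1+r(z)-r(z+1)]$. For $z\ge3$ it is therefore enough
to show that $r'\le1$ on $(3,\infty)$. Put
\[
Q(z)=z^2-2zr(z)+2\int_0^zr\,ds .
\]
For $z>2$, differentiation of Eq.~(\ref{ren}) and of $Q$ gives
\begin{equation}
z^2[1-r'(z+1)]=Q(z),\qquad Q'(z)=2z[1-r'(z)]. \label{Q}
\end{equation}
On $[2,3]$, the inequality $\ln(z-1)\le z-2$ yields
\[
Q(z)=z^2-6-4\ln(z-1)+\frac4{z-1}\ge(z-2)^2-2+\frac4{z-1}\ge0 .
\]
Suppose that $Q\ge0$ on $[2,m]$ for an integer $m\ge3$. The first relation in
Eq.~(\ref{Q}) gives $r'\le1$ on $(3,m+1]$. The second then shows that $Q$ is
nondecreasing there, so $Q\ge0$ on $[2,m+1]$. By induction, $r'\le1$ on
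$(3,\infty)$, and (ii) follows.

\end{document}
```

One correction to the last step of Appendix A: the identity should read $(1-q)(1-2q)-(1-5q)(1+2q)=12q^2$, not $14q^2$. Only its nonnegativity is used, so the proof is unaffected.
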